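# Inverting a one-dimensional stochastic flow by shifting the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu (2026) proved that the dual of a possibly coalescing flow on the line, driven by space-time white noise, solves an explicit backward equation driven by the same noise. We give a short proof that uses no flows of diffeomorphisms and no smoothing of the coefficients. A one-step identity for birth-and-death chains shows that the inverse flow and the backward solution have the same one-dimensional distributions. This remains true after every deterministic shift of the noise, which forces the two to be equal almost surely. The proof needs only continuity, linear growth and pathwise uniqueness.

## 1. Introduction

### Setting

Let $H=L^2(\mathbb R)$. We view space-time white noise $W$ as an isonormal Gaussian process on $L^2(\mathbb R;H)$, and write $\int\langle\phi_u,dW_u\rangle$ for $\iint\phi_u(z)\,W(dz,du)$. Given $\sigma:\mathbb R^2\to H$ and $b:\mathbb R^2\to\mathbb R$, let $E(\sigma,b)$ be the equation

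$$
X_t=x+\int_s^t\langle\sigma(X_u,u),dW_u\rangle+\int_s^t b(X_u,u)\,du,\qquad t\ge s .
$$

Following [Yu], a *flow* of $E(\sigma,b)$ is a family of random maps $S_{s,t}:\mathbb R\to\mathbb R$, $s\le t$, with the following properties. For each fixed $(x,s)$, the *line* $t\mapsto S_{s,t}(x)$ is a.s. the strong solution started from $(x,s)$. Moreover, almost surely and for all values of the parameters:

- **(R1)** $S_{s,s}(x)=x$.
- **(R2)** $x\mapsto S_{s,t}(x)$ is càdlàg.
- **(R3)** If two lines $f,g$ satisfy $f(t)<g(t)$, then $f(u)\le g(u)$ for all $u\ge t$.

By (R1) and (R3), each $S_{s,t}$ is nondecreasing. The *dual flow* is

$$
S^*_{t,s}(y)=\inf\{x:\ S_{s,t}(x)>y\},\qquad s\le t .
$$

Put $a=\|\sigma\|^2$ and assume that $a$ is differentiable in $x$. The *backward equation* is $E(\hat\sigma,\hat b)$ driven by $\hat W$, where

$$
\hat\sigma(x,t)=-\sigma(x,-t),\qquad \hat b(x,t)=\big(\tfrac12\partial_xa-b\big)(x,-t),\qquad \hat W(h)=W\big(h(-\,\cdot)\big).
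$$

### Previous results

For sufficiently smooth coefficients, $S$ is a flow of homeomorphisms, and Kunita [Kun, Chapter 4] showed that its inverse solves the backward equation. A half-line version, due to Akahori, Warren and Watanabe, covers one driving Brownian motion and nondegenerate $C^2$ coefficients; see [ATY]. Duality for coalescing flows goes back to Arratia. See [TW], and [Ri] for a description of the dual through its finite-point laws.

In the present setting the best result is Yu's. It assumes the following, where $K$ and the moduli may depend on the bounded time interval considered.

- **(Y1)** $b$ is continuous, $a(\cdot,t)\in C^1$, and $\|\sigma(x,t+\delta)-\sigma(x,t)\|\to0$ locally uniformly as $\delta\to0$.
- **(Y2)** $|b(x,t)|+|\partial_xa(x,t)|\le K(1+|x|)$.
- **(Y3)** For every $m$ and all $x,y\in[-m,m]$,
$$\|\sigma(x,t)-\sigma(y,t)\|\le\rho_m(|x-y|),$$
$$|b(x,t)-b(y,t)|\le r_m(|x-y|),\qquad |\hat b(x,t)-\hat b(y,t)|\le r'_m(|x-y|).$$
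The three moduli are nondecreasing, $r_m$ and $r'_m$ are concave, and $\int_{0+}\rho_m^{-2}=\int_{0+}1/r_m=\int_{0+}1/r'_m=\infty$.

These are Assumption 1.1 and conditions (1.a)–(1.d) of [Yu]. Under them, the flow exists, is unique and is continuous [Yu, Theorem 1.3]. The main theorem [Yu, Theorem 1.4] says that $(S^*_{-s,-t})_{s\le t}$ is a flow of the backward equation, and that $(S^*)^*=S$.

To my knowledge, Yu's is the only previous proof. It reduces the theorem to Kunita's, which takes three substantial steps:

1. verifying the hypotheses of Kunita's theory (Section 2 of [Yu]);
2. a three-parameter smoothing of $\sigma$, designed so that $\partial_x\|\sigma\|^2$ converges as well (Appendix B);
3. a stability theorem for white-noise equations, proved by Skorokhod representation in a negative Sobolev space (Section 3 and Appendix A).

### What is new

We give a proof that needs none of these steps and works under weaker hypotheses. Call $(\sigma,b)$ **admissible** if:

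- $\sigma$ and $b$ are continuous;
- $\|\sigma(x,t)\|+|b(x,t)|\le K(1+|x|)$ on each bounded time interval;
- pathwise uniqueness holds for $E(\sigma,b)$. That is, on any filtered space, two solutions with the same noise and the same starting point $(x,s)$ coincide a.s.

**Theorem 1.** *Suppose that $(\sigma,b)$ and $(\hat\sigma,\hat b)$ are admissible. Then the forward and backward equations have a.s. unique flows $S$ and $\hat S$, and a.s. all their lines are continuous. Almost surely,*

$$
S^*_{t,s}(y)=\hat S_{-t,-s}(y)\qquad\text{for all } s\le t \text{ and all } y. \tag{1}
$$

*Moreover $(S^*)^*=S$; that is, a.s. $S_{s,t}(x)=\inf\{y:S^*_{t,s}(y)>x\}$ for all $s\le t$ and all $x$.*

Conditions (Y1)–(Y3) make both pairs admissible (Section 6), so Theorem 1 contains Theorems 1.3 and 1.4 of [Yu] in full. Its hypotheses are strictly weaker. For example, a constant unit vector $\sigma$ with $b=\min(1,|x|^{1/2})$ violates (Y3), but both pairs are admissible by [Zv].

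The new idea is that **the almost sure identity (1) follows from an identity between one-dimensional distributions**. Shifting the noise by a deterministic $h$ adds $\langle\sigma,h\rangle$ to the forward drift and subtracts it from the backward drift. The shifted equations are therefore dual to each other again. But two functions of the noise that have the same law under every shift are equal.

The separate ingredients have precedents. Duality in law is due to Siegmund [Si], and for birth-and-death processes to Karlin and McGregor [KM]. Cox and Rösler [CR] passed from such processes to diffusions; see also [Fo, §6]. Testing against Wiener chaos or stochastic exponentials has been used to prove uniqueness for linear stochastic equations [LR, Ma, FNO]. Our construction of the flow from countably many lines follows [TW] and [Yu], except that we get the ordering of lines directly from pathwise uniqueness. No result of these papers is assumed.

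## 2. Classical tools

Besides routine Itô calculus we use three standard theorems. None of them concerns flows or duality.

An *$(a,\beta)$-diffusion from $(x,s)$* is a continuous process $Z$ with $Z_s=x$ such that $M_t=Z_t-x-\int_s^t\beta(Z_u,u)\,du$ is a local martingale with bracket $\int_s^ta(Z_u,u)\,du$. The pair $(a,\beta)$ is *well posed* if, for every $(x,s)$, such a process exists and is unique in law. This is the usual martingale problem.

**(T1) Yamada–Watanabe.** *If $(\sigma,b)$ is admissible, then $E(\sigma,b)$ has a strong solution from each starting point, and $(a,b)$ is well posed.*

We recall why the white-noise form is covered by the usual theorems. Continuity and linear growth give the existence of an $(a,b)$-diffusion [EK, §5.3]. Given any such diffusion $Z$, take an independent white noise $W'$ and set

$$
dV=dW'+e\,\big(dM-\langle\sigma,dW'\rangle\big),\qquad e=\mathbf 1_{\{a>0\}}\,\sigma/a ,
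$$

with coefficients evaluated along $Z$. For $\phi\in H$, the bracket of $\int\langle\phi,dV\rangle$ has density $\|\phi-\langle e,\phi\rangle\sigma\|^2+\langle e,\phi\rangle^2a=\|\phi\|^2$. So $V$ is a white noise by Lévy's theorem, and $\langle\sigma,dV\rangle=dM$. Thus $(a,b)$-diffusions are exactly the weak solutions of $E(\sigma,b)$. Weak existence and pathwise uniqueness imply strong existence and uniqueness in law; see [YW], and [Kur] for general noise.

**(T2) Diffusion approximation.** *Let $(a,\beta)$ be continuous and well posed. Fix $s<t$ and put $\tau=(t-s)/n$. Consider a Markov chain that moves from $(z,u)$ to $(z+\Delta_n(z,u),u+\tau)$, where $|\Delta_n|\le\varepsilon_n\to0$. Suppose that*

$$
\tau^{-1}\,\mathbb E\,\Delta_n\to\beta,\qquad \tau^{-1}\,\mathbb E\,\Delta_n^2\to a\qquad\text{locally uniformly on }\mathbb R^2 .
$$

*If $x_n\to x$, then the position after $n$ steps from $(x_n,s)$ converges in law to the value at time $t$ of the $(a,\beta)$-diffusion from $(x,s)$.*

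This is [SV, Theorem 11.2.3], with time as a second coordinate.

**(T3) Shifts of the noise.** *For $h\in C_c(\mathbb R;H)$, let*

$$
\mathcal E(h)=\exp\Big(W(h)-\tfrac12\int\|h(u)\|^2du\Big),\qquad d\mathbb P^h=\mathcal E(h)\,d\mathbb P .
$$

*Under the equivalent measure $\mathbb P^h$, $dW-h\,du$ is a white noise for the same filtration. A solution of $E(\sigma,b)$ thus becomes a solution of $E(\sigma,b+\langle\sigma,h\rangle)$ driven by this noise. Moreover, the variables $\mathcal E(h)$ span a dense subspace of the square-integrable functions of $W$.*

The first part is the Cameron–Martin–Girsanov theorem. The second is [Nu, Lemma 1.1.2], together with the density of $C_c(\mathbb R;H)$ in $L^2(\mathbb R;H)$.

## 3. Duality in law

**Lemma 2.** *Let $a\ge0$, $\partial_xa$ and $\beta$ be continuous on $\mathbb R^2$. Put $\hat a(x,t)=a(x,-t)$ and $\hat\beta(x,t)=(\frac12\partial_xa-\beta)(x,-t)$, and suppose that $(a,\beta)$ and $(\hat a,\hat\beta)$ are well posed. Fix $s<t$. Let $X$ be the value at time $t$ of the $(a,\beta)$-diffusion from $(x,s)$. Let $Y$ be the value at time $-s$ of the $(\hat a,\hat\beta)$-diffusion from $(y,-t)$. Then*

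$$
\mathbb P(X>y)\le\mathbb P(Y\le x),\qquad \mathbb P(Y<x)\le\mathbb P(X\ge y).
$$

*Proof.* Let $\tau=(t-s)/n$ and $\varepsilon=\tau^{1/3}$. With $\beta^\pm$ the positive and negative parts of $\beta$, define

$$
p=\min\big(\tfrac12,\ \tfrac\varepsilon2a+\varepsilon^2\beta^+\big),\qquad q=\min\big(\tfrac12,\ \tfrac\varepsilon2a+\varepsilon^2\beta^-\big).
$$

Consider two chains with time step $\tau$. They jump by $\pm\varepsilon$ with the following probabilities, and otherwise stay put.

| | jump $+\varepsilon$ | jump $-\varepsilon$ |
|---|---|---|
| forward chain, at $z$ at time $u$ | $p(z,u)$ | $q(z,u)$ |
| backward chain, at $w$ at time $-u-\tau$ | $q(w+\frac\varepsilon2,u)$ | $p(w-\frac\varepsilon2,u)$ |

Choose $x_n\in\varepsilon\mathbb Z$ and $y_n\in\varepsilon(\mathbb Z+\frac12)$ with $x_n\to x$ and $y_n\to y$. Start the chains from $(x_n,s)$ and $(y_n,-t)$, and let $X_n$ and $Y_n$ be their positions after $n$ steps.

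*The chains are exactly dual.* Let $P_k$ and $Q_k$ be their transition matrices on these two lattices for $u=s+k\tau$, and let $D(z,w)=\mathbf 1_{\{z>w\}}$. Then

$$
P_kD=DQ_k^{\mathsf T}.
$$

Indeed, the $(z,w)$ entry of each side is $1-q(z,u)$ if $z=w+\frac\varepsilon2$, is $p(z,u)$ if $z=w-\frac\varepsilon2$, and is $D(z,w)$ otherwise. Iterating gives $P_0\cdots P_{n-1}D=D\,(Q_{n-1}\cdots Q_0)^{\mathsf T}$, that is,

$$
\mathbb P(X_n-y_n>0)=\mathbb P(x_n-Y_n>0). \tag{2}
$$

*The chains converge.* On any compact set, the truncation at $\frac12$ is inactive for large $n$. There the first two moments of a forward step, divided by $\tau=\varepsilon^3$, are $\beta$ and $a+\varepsilon|\beta|$. For a backward step, the mean divided by $\tau$ is

$$
\frac{a(w+\frac\varepsilon2,u)-a(w-\frac\varepsilon2,u)}{2\varepsilon}+\beta^-(w+\tfrac\varepsilon2,u)-\beta^+(w-\tfrac\varepsilon2,u)=\big(\tfrac12\partial_xa-\beta\big)(w,u)+o(1),
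$$

and the second moment divided by $\tau$ is $a(w,u)+o(1)$. Both errors are locally uniform. By (T2), $X_n\to X$ and $Y_n\to Y$ in law.

The portmanteau theorem and (2) now give

$$
\mathbb P(X>y)\le\liminf_n\mathbb P(X_n-y_n>0)\le\limsup_n\mathbb P(x_n-Y_n\ge0)\le\mathbb P(Y\le x).
$$

The second inequality of the lemma follows by exchanging the two sides of (2). ∎

## 4. The flow

**Lemma 3.** *If $(\sigma,b)$ is admissible, then $E(\sigma,b)$ has an a.s. unique flow, and a.s. all its lines are continuous.*

*Proof.* Let $X^{x,s}$ be the strong solution from $(x,s)$, and let $\Gamma=\{X^{x,s}:x,s\in\mathbb Q\}$. We first record three facts.

**(a)** *Two given solutions a.s. stay together once they meet.* The process that follows the first until the meeting time, and the second afterwards, is again a solution. By pathwise uniqueness it equals the first. Since solutions are continuous, any countable family of them therefore satisfies (R3) a.s.

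**(b)** *For fixed $(x,s)$, a.s. $X_t^{x+1/n,s}\downarrow X_t^{x,s}$ for all $t\ge s$.* By (a), the sequence decreases to a predictable process $Z$ lying between $X^{x,s}$ and $X^{x+1,s}$. The coefficients are continuous, so by dominated convergence the two integrals in the equation converge to those along $Z$, locally uniformly in probability. Hence $Z$ is a solution from $(x,s)$, and $Z=X^{x,s}$.

**(c)** *Almost surely, for every $t$, the values at time $t$ of the paths of $\Gamma$ started strictly before $t$ are dense in $\mathbb R$.* Fix rationals $x$ and $\delta>0$, and an integer $N\ge1$. Linear growth and the Burkholder–Davis–Gundy and Gronwall inequalities give

$$
\mathbb E\sup_{s\le u\le s+1/n}|X_u^{x,s}-x|^4\le Cn^{-2}\qquad(|s|\le N).
$$

So, outside an event of probability at most $2NC\delta^{-4}/n$, each path $X^{x,k/n}$ with $-Nn\le k<Nn$ stays within $\delta$ of $x$ during $(k/n,(k+1)/n]$. Almost surely this happens for some $n$. These intervals cover $(-N,N]$, which proves (c).

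*Existence.* Define

$$
S_{s,t}(x)=\inf\{\gamma(t):\ \gamma\in\Gamma\text{ starts before }s,\ \gamma(s)>x\}.
$$

By (a) and (c), this is finite and satisfies (R1). The set of paths used for $x$ is the union of the sets used for $x'>x$. So $S_{s,t}$ is nondecreasing and right-continuous, which gives (R2).

Suppose $S_{s,t}(x)<S_{s',t}(x')$. Then some path in the first infimum is, at time $t$, strictly below all paths in the second. By (a) it stays weakly below them. This gives (R3).

For fixed $(x,s)$, (a) and (c) give $X^{x,s}\le S_{s,\cdot}(x)\le X^{x+1/n,s}$ for all $n$, almost surely. By (b), $S_{s,\cdot}(x)=X^{x,s}$ a.s.

*Uniqueness.* Any flow $S'$ a.s. has the paths of $\Gamma$ among its lines. By (R1), (R3) and (c), $S'_{s,t}(x)\le S_{s,t}(x)\le S'_{s,t}(x')$ whenever $x<x'$ and $s\le t$. Now let $x'\downarrow x$ and use (R2).

*Continuity.* Let $f$ be a line, $t$ a time in its domain, and $\delta>0$. By (c), choose $\gamma_\pm\in\Gamma$, started before $t$, with

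$$
f(t)-\delta<\gamma_-(t)<f(t)<\gamma_+(t)<f(t)+\delta .
$$

By (R3), $\gamma_-\le f\le\gamma_+$ after time $t$. The same holds before $t$ wherever the three paths are defined, since by (R3) a violation would contradict the strict inequalities at time $t$. As $\gamma_\pm$ are continuous, $|f-f(t)|<\delta$ near $t$. ∎

## 5. Proof of Theorem 1

Lemma 3 provides $S$ and $\hat S$. Write $B_{t,s}=\hat S_{-t,-s}$. We must show that $S^*=B$. For now, $S^*$ may take infinite values.

**Step 1: shifting the noise preserves duality.** Fix $h\in C_c(\mathbb R;H)$ and put $\beta=b+\langle\sigma,h\rangle$. By (T3), under $\mathbb P^h$ each fixed line of $S$ solves $E(\sigma,\beta)$. The same change of measure shifts $\hat W$ by $h(-\,\cdot)$. So under $\mathbb P^h$ each fixed line of $\hat S$ solves the equation with coefficient $\hat\sigma$ and drift

$$
\hat b(x,u)+\langle\hat\sigma(x,u),h(-u)\rangle=\big(\tfrac12\partial_xa-\beta\big)(x,-u)=\hat\beta(x,u).
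$$

The pair $(\sigma,\beta)$ is admissible. Continuity and growth are clear. Two solutions of $E(\sigma,\beta)$ with a common noise and starting point become, under the equivalent measure associated with $-h$, two such solutions of $E(\sigma,b)$. Hence they coincide. Likewise $(\hat\sigma,\hat\beta)$ is admissible.

By (T1), $(a,\beta)$ and $(\hat a,\hat\beta)$ are well posed. Therefore Lemma 2 applies under $\mathbb P^h$ to $X=S_{s,t}(x)$ and $Y=B_{t,s}(y)$, for every $x,y$ and $s<t$.

**Step 2: equality at a fixed point.** Fix $s<t$ and $x,y$. Monotonicity and right-continuity give

$$
\begin{aligned}
\{S^*_{t,s}(y)<x\}&=\bigcup_{\delta>0}\{S_{s,t}(x-\delta)>y+\delta\},\\
\{B_{t,s}(y)<x\}&=\bigcup_{\delta>0}\{B_{t,s}(y+\delta)<x-\delta\}.
\end{aligned}
$$

The events on the right increase as $\delta\downarrow0$. Neither union changes if its strict inequalities are made weak, because the weak inequality for $\delta$ implies the strict one for $\delta/2$. Apply both inequalities of Lemma 2 at $(x-\delta,y+\delta)$ and let $\delta\downarrow0$. The two events on the left then have the same $\mathbb P^h$-probability. In other words,

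$$
\mathbb E\Big[\mathcal E(h)\big(\mathbf 1_{\{S^*_{t,s}(y)<x\}}-\mathbf 1_{\{B_{t,s}(y)<x\}}\big)\Big]=0\qquad\text{for all }h\in C_c(\mathbb R;H).
$$

Both indicators are functions of $W$, since the solutions are strong. By the density statement in (T3), they are equal a.s. Letting $x$ run through $\mathbb Q$, we conclude that almost surely

$$
S^*_{t,s}(y)=B_{t,s}(y)\qquad\text{for all rational } y \text{ and all rational } s<t. \tag{3}
$$

**Step 3: equality everywhere.** The rest of the argument is deterministic. We claim that a line $f$ of $S$ and a line $g=B_{r,\cdot}(z)$ never cross. That is, $f-g$ does not take both signs on their common domain.

Suppose it does. By continuity, it has opposite signs at two rational times $s<t$. Choose $x$ strictly between $f(s)$ and $g(s)$, and a rational $y$ strictly between $f(t)$ and $g(t)$. Apply (R1) and (R3) to each flow.

- If $f(s)>g(s)$, then $S_{s,t}(x)\le f(t)<y$, so $S^*_{t,s}(y)\ge x$. But $B_{t,s}(y)\le g(s)<x$.
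- If $f(s)<g(s)$, then $S_{s,t}(x)\ge f(t)>y$, so $S^*_{t,s}(y)\le x$. But $B_{t,s}(y)\ge g(s)>x$.

Both cases contradict (3). This proves the claim, and hence

$$
\big(S_{s,t}(x)-y\big)\big(x-B_{t,s}(y)\big)\ge0\qquad\text{for all }s\le t\text{ and all }x,y. \tag{4}
$$

If $S_{s,t}(x)>y$, then (4) gives $x\ge B_{t,s}(y)$. Thus $S^*_{t,s}(y)\ge B_{t,s}(y)$.

Conversely, let $x>B_{t,s}(y)$. By (R2), $x>B_{t,s}(y')$ for some $y'>y$, and (4) gives $S_{s,t}(x)\ge y'>y$. Thus $S^*_{t,s}(y)\le B_{t,s}(y)$. This proves (1).

Finally, the map $(\sigma,b,W)\mapsto(\hat\sigma,\hat b,\hat W)$ is an involution. Applying (1) to the backward equation therefore gives $(S^*)^*=S$. ∎

## 6. Yu's hypotheses imply admissibility

Assume (Y1)–(Y3). The three moduli tend to $0$ at $0$, because they are monotone and the integrals in (Y3) diverge.

*Continuity.* By (Y1) and (Y3), $\sigma$ is jointly continuous, and hence so is $a$. Locally, $\partial_xa$ has the modulus of continuity $2(r_m+r'_m)$ in $x$, uniformly in $t$. By the mean value theorem, it is the locally uniform limit of the continuous functions $(a(x+\delta,t)-a(x,t))/\delta$. So $\partial_xa$ and $\hat b$ are continuous.

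*Growth.* For $b$ and $\hat b$, linear growth follows from (Y2). For $\sigma$, integrating (Y2) gives $a(x,t)\le a(0,t)+K(|x|+x^2/2)$.

*Pathwise uniqueness.* This is the Yamada–Watanabe criterion. We include Le Gall's local time proof (see [RY, §IX.3]).

Take two solutions from $(x,s)$ with the same noise, and fix $T>s$ and $m>|x|$. Let $Z$ be their difference, stopped at time $T$ or when either solution reaches $\pm m$. We may assume that $\rho_m$ and $r_m$ are positive on $(0,\infty)$. Otherwise the corresponding coefficient is constant in $x$ on $[-m,m]$, and the modulus $z\mapsto z$ will do.

Let $L^z$ be the local time of $Z$, right-continuous in $z$. Since $d\langle Z\rangle_u\le\rho_m(|Z_u|)^2du$, the occupation formula gives

$$
\int_0^\infty\frac{L_T^z}{\rho_m(z)^2}\,dz=\int_s^T\frac{\mathbf 1_{\{Z_u>0\}}}{\rho_m(Z_u)^2}\,d\langle Z\rangle_u\le T-s .
$$

As $\int_{0+}\rho_m^{-2}=\infty$, this forces $L_T^0=0$. Tanaka's formula and Jensen's inequality then yield

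$$
\mathbb E|Z_t|\le\int_s^t r_m\big(\mathbb E|Z_u|\big)\,du .
$$

Since $\int_{0+}1/r_m=\infty$, Osgood's lemma gives $Z=0$. Now let $m,T\to\infty$. The same argument, with $r'_m$ in place of $r_m$, applies to the backward equation.

Both pairs are thus admissible, and Theorems 1.3 and 1.4 of [Yu] follow from Theorem 1. ∎
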